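# Comment on "Theory of Impure Superconductors": Eliashberg versus Abrikosov and Gor'kov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radtke found numerically, for one Einstein-phonon model with a finite band, that normal impurities leave the transition temperature $T_c$ unchanged to about 2%, and that magnetic impurities follow the Abrikosov-Gor'kov curve only qualitatively. I replace these observations by inequalities that hold for every phonon spectrum in isotropic Eliashberg theory without Coulomb pseudopotential. In an infinite band, at any coupling, $T_c$ lies strictly above the Abrikosov-Gor'kov curve drawn with the bare pair-breaking rate. This bound cannot be improved. In a finite band, any mixture of impurities rescales the coupling and the pair-breaking rate by one explicit factor. The error is of order the phonon frequency over the band width, uniformly in the scattering rates.

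---

In reply to Kim and Overhauser [1], Radtke [2] argued that the theory of Abrikosov and Gor'kov (AG) [3] is sound when the pairing interaction is retarded. His evidence was a numerical solution of the finite-band Eliashberg equations for a model of Pb. Normal impurities obeyed Anderson's theorem [4] within the precision of the calculation. Magnetic impurities followed the AG curve only roughly, even after the scattering rate was divided by $1+\lambda$.

Neither observation has, to my knowledge, been made into a general theorem. For normal impurities, Anderson's theorem is exact in an infinite band [5], and otherwise disorder acts through the normal-state spectrum [6]. Choi [7] found a small suppression in a finite band, both numerically and to first order in a square-well approximation. For magnetic impurities, the rule of dividing by $1+\lambda$ is also a square-well result [5], and departures from it have been computed for particular spectra [8]. The recent rigorous bounds on $T_c$ [9,10] concern the pure metal. In this comment I prove bounds for the impure metal that hold for all spectra.

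The essential point is that the AG curve solves a simple differential equation, and that retardation turns this equation into an inequality. The inequality comes from a virial identity on the lattice of Matsubara frequencies.

Let $\hbar=k_B=1$ and $\omega_n=\pi T(2n+1)$ for $n\ge0$. The interaction is

$$
\lambda(\nu)=\int\frac{\Omega^2\,dP(\Omega)}{\Omega^2+\nu^2},\qquad \lambda_k=\lambda(2\pi Tk).
$$

Here $P$ is any positive measure on $\Omega>0$ with $0<\lambda=\int dP<\infty$ and $\lambda\bar\Omega=\int\Omega\,dP<\infty$. Define

$$
A_{nm}=\pi T(\lambda_{|n-m|}-\lambda_{n+m+1}),\qquad B_{nm}=\pi T(\lambda_{|n-m|}+\lambda_{n+m+1}).
$$

As in Ref. [2], take a flat, half-filled band $|\xi|\le W$. With normal scattering rate $\Gamma=1/2\tau$ and magnetic pair-breaking rate $\alpha$, the linearized equations are [5,7]

$$
\begin{aligned}
\tilde\omega_n&=\omega_n+(\Gamma+\alpha/2)s_n+(As)_n, & s_n&=S(\tilde\omega_n),\\
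\phi_n&=(\Gamma-\alpha/2)p_n+(Bp)_n, & p_n&=s_n\phi_n/\tilde\omega_n,
\end{aligned}\tag{1}
$$

where $S(y)=(2/\pi)\arctan(W/y)$. The first line has a solution with $\tilde\omega_n>0$ by the Schauder-Tychonoff theorem, and what follows applies to any such solution. Eliminating $\phi$ shows that the normal state is unstable when

$$
Q(p)=\sum_n\Big(\alpha+\frac{w_n}{s_n}\Big)p_n^2-\langle p,Bp\rangle,\qquad w=\omega+As,\tag{2}
$$

takes a negative value.

For $W=\infty$ one has $s_n=1$, and $\Gamma$ drops out. Write $T_\infty(\lambda,\alpha)$ for the transition temperature in this case, with the shape of $P$ fixed, and put $T_{c0}=T_\infty(\lambda,0)$. Let $\psi$ be the digamma function and $\gamma_E$ Euler's constant.

**Theorem 1.** *Let $W=\infty$. The normal state is unstable exactly for $T<T_c=T_\infty(\lambda,\alpha)$. As $\alpha$ rises from $0$ to a finite $\alpha_c$, $T_c$ falls strictly and continuously to zero, and it stays zero thereafter. For $0<\alpha<\alpha_c$,*

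$$
\ln\frac{T_{c0}}{T_c}<\psi\Big(\frac12+\frac{\alpha}{2\pi T_c}\Big)-\psi\Big(\frac12\Big).\tag{3}
$$

*Moreover,*

$$
-\frac{dT_c}{d\alpha}\Big|_{\alpha=0}<\frac\pi4,\qquad \alpha_c>\frac\pi2e^{-\gamma_E}T_{c0}\approx0.882\,T_{c0}.\tag{4}
$$

*None of these bounds can be improved, even among spectra with a prescribed $\lambda$.*

Equality in (3) is the AG formula, so $T_c$ always lies above the AG curve and there is no re-entrance. By the last statement of the theorem, the curve rescaled by $1+\lambda$ is not a general lower bound.

**Theorem 2.** *Suppose that $\epsilon=\lambda(1+\lambda)\bar\Omega/W<1/6$, and let $\theta\in(0,1]$ solve $\theta=S\big((\Gamma+\alpha/2)\theta\big)$. For all $\Gamma,\alpha\ge0$,*

$$
T_\infty\big((1-6\epsilon)\theta\lambda,\ \theta\alpha\big)\le T_c\le T_\infty\Big(\frac{\theta\lambda}{1-\epsilon},\ \theta\alpha\Big).\tag{5}
$$

*The normal state is unstable at every temperature below the left side and stable at every temperature above the right side.*

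For $\alpha=0$, Eq. (5) is Anderson's theorem for a finite band, with an explicit error. At small $\Gamma$ one has $\theta\simeq1-1/(\pi\tau W)$, which is Choi's factor [7]. At large $\Gamma$ one has $\theta\simeq(2W/\pi\Gamma)^{1/2}$, and (5) still holds. Applying (3) to the left side of (5) carries the AG bound over to the finite band.

For an illustration, take Radtke's parameters $\Omega=88$ K and $W=9.5$ eV, with $T_{c0}=7.2$ K. A trial vector supported at $n=0$ shows that $\lambda_1\le1$ at $T_{c0}$. Hence $\lambda<1.27$ and $\epsilon<2.31\times10^{-3}$. At every scattering rate, the couplings in (5) then lie between $0.986\,\theta\lambda$ and $1.003\,\theta\lambda$. For $\alpha=0$ and $\Gamma\le10$ meV, $1-\theta<7\times10^{-4}$, which accounts for the insensitivity that he observed.

*Proof of Theorem 1.* Put $a=\alpha/2\pi T$ and $x_n=n+\frac12+a$, and extend sequences by $f_{-1-n}=f_n$. For $W=\infty$, Eq. (2) becomes $Q(f)=2\pi T\langle f,(x-L)f\rangle$, where

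$$
L=\frac12\sum_{k\ge1}\lambda_kM_k,\qquad (M_kf)_n=f_{n+k}+f_{n-k}-2f_n\mathbf 1_{n\ge k}.
$$

This expansion in frequency transfers goes back to Bergmann and Rainer [11]. One has $\|M_k\|\le4$ and

$$
\Lambda\equiv2\pi T\sum_{k\ge1}\lambda_k\le\int_0^\infty\lambda(\nu)\,d\nu=\frac\pi2\lambda\bar\Omega .\tag{6}
$$

From now on, let $a=a(T)$ be the top eigenvalue of $L-\mathrm{diag}(n+\frac12)$. The normal state is unstable exactly when $\alpha<\alpha_*(T)\equiv2\pi Ta(T)$.

The operator has compact resolvent and positive off-diagonal entries. Thus $a$ is simple and continuously differentiable in $T$, with a positive eigenvector $f$ obeying

$$
u\equiv xf=Lf\in\ell^2 .
$$

Put $b_k=\langle f,M_kf\rangle$, $m(k)=m_k=k\lambda(2\pi Tk)$, and $d_k=f_{k-1}-f_k$. The Hellmann-Feynman theorem gives

$$
-T\frac{da}{dT}\,\|f\|^2=\frac12\sum_{k\ge1}\big[\lambda_k-m'(k)\big]b_k .\tag{7}
$$

It is known from Refs. [10,11] that the right side is positive. I will show in four steps that

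$$
-T\frac{da}{dT}>\frac1{\psi'(\frac12+a)}\qquad\text{whenever }a\ge0 .\tag{8}
$$

*Step 1: $u_n$ is non-increasing.* Truncate to $n<N$ and extend the eigenvector by zero. The truncated eigenvalue $a_N$ and the normalized eigenvector converge to $a$ and $f$. In this step $x$, $f$ and $d$ refer to the truncation, with $N$ large.

That $f$ itself is non-increasing is known [10,11]. Indeed, $f$ is the Perron vector of $(2\pi Tx+A\mathbf 1)^{-1}B$. This map preserves nonnegative non-increasing sequences, because $B$ is a convolution with a symmetric unimodal kernel and the prefactor decreases with $n$.

For the stronger statement, write $\lambda_k=\sum_{K\ge k}(\lambda_K-\lambda_{K+1})$ and subtract consecutive rows of $xf=Lf$. For $1\le n<N$,

$$
\delta_n\equiv u_{n-1}-u_n=x_{n-1}d_n-f_n=\frac12\sum_{K\ge1}(\lambda_K-\lambda_{K+1})\,t_K,\tag{9}
$$

where

$$
t_K=\begin{cases}f_{K-n}-f_{K+n}+2f_n-(2n-1)d_n,&K\ge n,\\[2pt] f_{n-1-K}-f_{n+K}-(2K+1)d_n,&K<n.\end{cases}
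$$

Choose $n$ to minimize $\zeta=x_{n-1}d_n/f_n\ge0$, and suppose that $\zeta<\min(1,1+2a_N)$. Then $\delta_n<0$.

For $K\ge n$, the assumption gives $(2n-1)d_n\le2f_n$, so $t_K\ge0$.

For $K<n$, define $f^*$ by $f^*_n=f_n$ and $x_{j-1}d_j^*=\zeta f_j^*$ for all $j\ge1$. The minimality of $\zeta$ gives $f_j\ge f_j^*$ for $j\le n$ and $f_j\le f_j^*$ for $j\ge n$. Also $d_n=d_n^*$. Therefore

$$
t_K\ge\sum_{|k|\le K}d^*_{n+k}-(2K+1)d^*_n .
$$

Either $d^*=0$, or the ratio $d^*_{j+1}/d^*_j=x_{j-1}/(x_j+\zeta)$ increases with $j$. In both cases $d^*$ is convex, so $t_K\ge0$.

Equation (9) now gives $\delta_n\ge0$, a contradiction. Hence $\zeta\ge\min(1,1+2a_N)$. Letting $N\to\infty$ proves $\delta_n\ge0$ for all $n$.

*Step 2: a virial identity.* Define

$$
g_n=f_n+(n+1)f_{n+1}-nf_{n-1}.
$$

The last two terms are the standard $su(1,1)$ lattice version of a dilation, and $g\in\ell^2$. Directly,

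$$
\langle g,xf\rangle=a\|f\|^2+\frac12\sum_{k\ge1}kd_k^2 .
$$

Let $c_k=\sum_{n\ge0}f_nf_{n+k}$ and $h_k=\sum_{n=0}^{k-1}f_nf_{k-1-n}$. Then $b_k=2c_k+h_k-2\sum_{n\ge k}f_n^2$, with $b_0=0$. Shifting indices in the three corresponding parts of $M_k$ gives

$$
\begin{aligned}
\langle g-f,M_kf\rangle&=k(c_{k+1}-c_{k-1})+\frac k2(h_{k+1}-h_{k-1})+2kf_{k-1}f_k\\
&=\frac k2(b_{k+1}-b_{k-1})-kd_k^2 .
\end{aligned}
$$

Insert this in $\langle g,xf\rangle=\langle g,Lf\rangle$ and sum by parts. The boundary term vanishes because $m_k\to0$ and $b_k$ is bounded. Comparison with (7) yields

$$
-T\frac{da}{dT}=a+\frac{\sum_kkd_k^2+R}{2\|f\|^2},\tag{10}
$$

where

$$
R=\sum_{k\ge1}\big(m_kd_k^2+e_kb_k\big),\qquad e_k=\frac{m_{k+1}-m_{k-1}}2-m'(k).
$$

*Step 3: $R\ge0$.* This step uses only that $f$ is nonnegative and non-increasing. For fixed $f$, $R$ is linear in $P$. It therefore suffices to treat one Einstein mode of unit weight.

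Put $v=\Omega/2\pi T$, $z=k+iv$ and $\rho_k=k^2+v^2$. Then $\lambda_k=v^2/\rho_k$ and $m(k)=v^2\,\mathrm{Re}\,z^{-1}$, and

$$
q(k)\equiv m'(k)=\frac{v^2(v^2-k^2)}{\rho_k^2},\qquad e_k=-v^2\,\mathrm{Re}\frac1{z^2(z^2-1)} .
$$

The second difference of $z^{-2}$ is $(6z^2-2)/[z^2(z^2-1)^2]$. Hence

$$
e_k=\frac{q(k+1)-2q(k)+q(k-1)}6+r_k,\qquad |r_k|\le\frac{2v^2}{3\rho_{k-1}\rho_k\rho_{k+1}} .
$$

Since $\rho_{k+1}-\rho_{k-1}=4k$, the bound on $k|r_k|$ telescopes, giving

$$
\sum_{k\ge1}k|r_k|\le\frac{1-\lambda_1}6 .
$$

Next expand $f_n=\sum_jd_j\mathbf 1_{n<j}$ in step functions, as is done in Ref. [10]. The quantity $2c_k+h_k$ is the autocorrelation of the extended sequence, so its bilinear form counts the overlap of two intervals. One finds $b_k=\sum_{j,l}\beta_k(j,l)d_jd_l$, with $\beta_k$ symmetric and

$$
\beta_k(j,l)=\min(k,l-j)+2\min(k,j)-\min(k,l+j),\qquad j\le l .
$$

Note that $0\le\beta_k\le2k$, and that $\beta_k\le k$ if $j=l$.

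Let $E_{jl}=\sum_ke_k\beta_k(j,l)$. Summing $\min(k,i)$ against the second difference of $q$ gives $1-q(i)$. Therefore, for $j\le l$,

$$
6E_{jl}=2-2q(j)-q(l-j)+q(l+j)+6\sum_kr_k\beta_k .\tag{11}
$$

Define $\tilde q(0)=\lambda_1$ and $\tilde q(i)=q(i)$ for $i\ge1$, so that $|\tilde q|\le\lambda_1$. In both cases $j<l$ and $j=l$, the bounds on $r_k$ and $\beta_k$ give

$$
6E_{jl}\ge2\big[\lambda_1-q(j)\big]-\big[\tilde q(l-j)-\tilde q(l+j)\big].
$$

The first bracket is nonnegative. If $j\ge v$, then $q(j)\le0$ and the whole right side is nonnegative. Thus $E_{jl}\ge-Y_{jl}$ for all $j,l$, where

$$
Y_{jl}=\tfrac16\big[\tilde q(|l-j|)-\tilde q(l+j)\big]_+\,\mathbf 1_{\min(j,l)<v} .
$$

The function $q$ falls from $1$ to $-1/8$ on $[0,\sqrt3v]$ and rises afterwards. The downward steps of $\tilde q$ consequently total at most $9/8$. It follows that $Y_{jl}\le3/16$, and that $Y_{jl}=0$ for $|l-j|\ge\sqrt3v$. The row sums of $Y$ are bounded as follows.

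- Let $j<v$. Each step $i\to i+1$ lies between $|l-j|$ and $l+j$ for at most $2j$ values of $l$. Hence $\sum_lY_{jl}\le3j/8<m_j$, since $\lambda_j>1/2$.
- Let $j\ge v$. Only $l<v$ contribute, so $\sum_lY_{jl}\le3v/16$. The row vanishes unless $j<3v$, and in that range $m_j\ge3v/10$.

Since $d_j\ge0$ and $Y$ is symmetric,

$$
\sum_ke_kb_k\ge-\sum_{j,l}Y_{jl}d_jd_l\ge-\sum_jd_j^2\sum_lY_{jl}\ge-\sum_jm_jd_j^2 .
$$

This proves $R\ge0$.

Equation (11) also gives $E_{jl}\le4/3$. For a general spectrum, therefore,

$$
0\le R\le\lambda\Big(\frac43f_0^2+\sum_kkd_k^2\Big).\tag{12}
$$

*Step 4: a Hardy inequality.* Let $\chi_n=1/x_n$, so that $f=\chi u$ and $\|\chi\|^2=\psi'(\frac12+a)\equiv\psi'$. The usual ground-state substitution gives

$$
\sum_kkd_k^2=\sum_nV_nf_n^2+\sum_kk\chi_{k-1}\chi_k\delta_k^2,\tag{13}
$$

with

$$
V_0=\frac1{x_1},\qquad V_n=\frac{a-n-\frac12}{x_n^2-1}\quad(n\ge1).
$$

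Apply (13) with $u\equiv1$. Using $k=\frac12(x_{k-1}+x_k)-a$ and $\chi_{k-1}-\chi_k=\chi_{k-1}\chi_k$, one obtains

$$
\begin{aligned}
\sum_nV_n\chi_n^2&=\sum_kk(\chi_{k-1}-\chi_k)^2\\
&=\tfrac12\chi_0^2-a\,(2\psi'-\chi_0^2-2\chi_0)=2-2a\psi' .
\end{aligned}
$$

The mean of $V$ with weights $\chi_n^2$ is thus $\bar V=2(1/\psi'-a)$, and it is positive.

The sequence $V_n$ decreases as long as it is positive, and it never becomes positive again. Hence $V_n-\bar V$ changes sign once, from plus to minus, at some index $n_*$. By Step 1,

$$
\sum_n(V_n-\bar V)\chi_n^2u_n^2\ge u_{n_*}^2\sum_n(V_n-\bar V)\chi_n^2=0 .
$$

The last sum in (13) is strictly positive, because $u$ is a nonzero element of $\ell^2$ and so cannot be constant. Therefore $\sum_kkd_k^2>\bar V\|f\|^2$. Together with (10) and (12), this proves (8).

*Integration of (8).* At high temperature $\|L\|\to0$, so $a<0$. For low temperature, use the trial vector $f_n=1/(n+\frac12)$ for $n<N$, and put $H=\sum f_n$. As $T\to0$, the form $\langle f,[L-\mathrm{diag}(n+\frac12)]f\rangle$ tends to $\lambda(H^2-H)-H$, which is positive for large $N$. By (8), $a(T)$ then has exactly one zero, $T_{c0}$.

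For $T\le T_{c0}$,

$$
\frac{d\alpha_*}{dT}<-2\pi\Big(\frac1{\psi'}-a\Big)<0 .
$$

Also $\alpha_*\le\pi\lambda\bar\Omega$ by (6). This gives the stated phase boundary, with $\alpha_c=\alpha_*(0^+)$. Since $\psi'(\frac12)=\pi^2/2$, it also gives the first bound in (4).

Finally, (8) says that $\ln T+\psi(\frac12+a(T))$ is strictly decreasing on $(0,T_{c0}]$. Comparing with its value at $T_{c0}$ gives (3). Its limit as $T\to0$ is $\ln(\alpha_c/2\pi)$, which gives the second bound in (4).

*Sharpness.* Normalize $u_0=1$. Equation (9) also holds without truncation, and $t_K\le3f_0$, so $0\le\delta_n\le3\lambda/2x_0$. As $\lambda\to0$, it follows that $u_n\to1$ for each $n$, with $0\le u_n\le1$. The last sum in (13) is at most $3\lambda/x_0^2$, and $R\to0$ by (12).

Thus (8) becomes an equality, uniformly for bounded $a$. The phase boundary and its initial slope converge to those of AG.

For $\lambda\le1/3$ the same estimates give $\|f\|^2\ge1/(16x_0)$. Hence $D\equiv-T\,da/dT-a\le C/x_0$, with an absolute constant $C$. Since $d\ln\alpha_*/da=D/[a(a+D)]$, the contribution of large $a$ is uniformly small, and $\alpha_c/T_{c0}$ converges as well.

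To reach any prescribed $\lambda$, add to such a weak spectrum a mode of weight $\lambda_s$ and frequency $\Omega_s\to0$. By (6), this changes $\alpha_*(T)$ by at most $\pi\lambda_s\Omega_s$, uniformly in $T$. Its contribution to $dL/dT$ also vanishes in norm, locally uniformly in $T>0$. The bounds are therefore approached at every $\lambda$. ∎

*Proof of Theorem 2.* Let $\sigma(w)$ solve $\sigma=S\big(w+(\Gamma+\alpha/2)\sigma\big)$. Then $s_n=\sigma(w_n)$ and $\theta=\sigma(0)$. The function $\sigma$ decreases, with $|\sigma'|\le|S'|$.

One has $|S'|\le2/\pi W$. Also $|S'|/S^2\le\pi/2W$, because $\arctan t\ge t/\sqrt{1+t^2}$. Since $A_{nm}\ge0$ and $(A\mathbf 1)_n\le\lambda\omega_n$, one has $0<w_n\le(1+\lambda)\omega_n$. Hence

$$
\frac1\theta\le\frac1{s_n}\le\frac1\theta+\frac{\pi(1+\lambda)\omega_n}{2W} .\tag{14}
$$

The sequence $As$ is the convolution of $\pi T\lambda_{|k|}$ with the odd extension of $s$. The total variation of $\lambda_{|k|}$ is $2\lambda$, and $|s_n|\le1$. So $|w_n-w_m|\le(1+\lambda)|\omega_n-\omega_m|$, and

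$$
|s_n-s_m|\le\frac{2(1+\lambda)}{\pi W}\,|\omega_n-\omega_m| .
$$

The same convolution form, applied to $\omega$ and to $\mathbf 1$, gives

$$
\sum_mA_{nm}(\omega_m-\omega_n)=\omega_n\Big(\Lambda-2\pi T\sum_{k=1}^n\lambda_k\Big).
$$

On the other hand,

$$
2\sum_{m<n}A_{nm}(\omega_n-\omega_m)\le2\pi T\omega_n\sum_{k=1}^n\lambda_k .
$$

Adding these shows that $\sum_mA_{nm}|\omega_m-\omega_n|\le\Lambda\omega_n$. With (6), this yields $|\sum_mA_{nm}(s_m-s_n)|\le\epsilon\omega_n$. Equivalently,

$$
\frac{w_n}{s_n}=(A\mathbf 1)_n+(1+\eta_n)\frac{\omega_n}{s_n},\qquad|\eta_n|\le\epsilon .\tag{15}
$$

For the upper bound, put $\theta_+=\theta/(1-\epsilon)$. By (14) and (15), $\theta_+Q$ is at least the infinite-band form with coupling $\theta_+\lambda$ and rate $\theta\alpha$. By Theorem 1, that form is positive for $T>T_\infty(\theta_+\lambda,\theta\alpha)$.

For the lower bound, put $\theta_-=(1-6\epsilon)\theta$ and let $T<T_\infty(\theta_-\lambda,\theta\alpha)$. Let $p$ be the infinite-band eigenvector at coupling $\theta_-\lambda$. Its critical rate satisfies $\alpha_*>\theta\alpha$. The term $\lambda_0$ cancels from its equation, leaving

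$$
\big(\omega+\alpha_*+\theta_-A^\circ\mathbf 1\big)p=\theta_-B^\circ p .
$$

Here the circle means that $\lambda_0$ is omitted. One has $A^\circ\mathbf 1\ge0$, and every row of $B^\circ$ sums to $\Lambda$.

By Step 1, both $p_n$ and $(\omega_n+\alpha_*)p_n$ are non-increasing. Therefore $\omega_np_np_m\le(\omega_i+\alpha_*)p_i^2$, where $i=\min(n,m)$. Multiplying the eigenvalue equation by $\omega_np_n$ and summing gives

$$
\sum_n\omega_n^2p_n^2\le2\theta_-\Lambda X,\qquad X\equiv\sum_n(\omega_n+\alpha_*)p_n^2 .
$$

The eigenvalue equation also gives $\langle p,Bp\rangle-\sum_n(A\mathbf 1)_np_n^2=X/\theta_-$. Insert these relations, together with (14) and (15), into (2). Using $\alpha<\alpha_*/\theta$, $\theta_-\le1/\theta$ and (6), one finds

$$
Q(p)\le\frac X\theta\left[(1+\epsilon)\Big(1+\frac{\pi^2}2\epsilon\Big)-\frac1{1-6\epsilon}\right].
$$

The bracket is negative, since $(1+\epsilon)(1+5\epsilon)<1/(1-6\epsilon)$. The normal state is therefore unstable. ∎

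Theorem 1 applies to any perturbation that enters the linearized equations through $\omega_n\to\omega_n+\alpha$. One example is an orbital field in the dirty limit, for which $\alpha$ is $eH$ times the bare diffusion constant [12]. The orbital upper critical field therefore always lies above the weak-coupling Maki-de Gennes curve with the same $T_{c0}$ and bare diffusion constant.

These results are theorems about Eq. (1). They do not cover anisotropy, a Coulomb pseudopotential, or corrections to the Born and Migdal approximations. The window in (5) does not close as $\Gamma\to0$, so it does not fix the sign of the very small shift at weak disorder.

In conclusion, Radtke's two numerical findings extend to every phonon spectrum in a precise form. In a band that is wide on the phonon scale, normal impurities act on $T_c$ only through the factor $\theta$, up to the error in (5). For magnetic impurities the AG curve is the optimal lower bound on $T_c$, at weak and strong coupling alike.
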